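\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\dt}{\delta t}
\newcommand{\bn}{\overline\nabla}
\newcommand{\dn}{\partial_{\bar n}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ds}{\,\tfrac{ds}{s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{P\'eclet-robust a posteriori error analysis of a space-time hybridizable discontinuous Galerkin method in a locally computable norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

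\begin{document}
\maketitle

\begin{abstract}
We prove that the residual and jump terms of an upwind space-time hybridizable discontinuous Galerkin method for advection-diffusion are equivalent to the error in the natural norm of the method, up to data oscillation. The constants do not depend on the P\'eclet number or on the mesh size. The result holds in any dimension and for any polynomial degree $p\ge1$, uses neither a saturation assumption nor a dual norm, and extends to pure advection. It applies to locally refined meshes that satisfy a grading condition and are not aligned with the flow. Without these two conditions we obtain reliability with computable weights. The proof decomposes the dual solution by length scale and follows each scale along streamlines.
\end{abstract}

\section{Introduction}

This paper concerns a posteriori error control for a space-time hybridizable discontinuous Galerkin (HDG) discretization of the advection-diffusion equation with a small diffusion coefficient $\ve$. Solutions of this equation develop layers. To resolve them adaptively one wants a local estimator that is \emph{robust}, that is, equivalent to the error with constants independent of $\ve$. Ideally the error is measured in the norm in which upwind methods are stable and converge with order $h^{p+1/2}$ \cite{JP}, since that norm is a sum of element contributions.

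For stationary problems, the residual estimator for the energy norm is not robust \cite{V98}. Robustness is recovered by adding a dual norm of the advective derivative \cite{V05a,SZ}, and almost recovered in one dimension with a fractional norm \cite{San}. These norms cannot be evaluated locally. For the norm of the stabilized method, the robust upper bounds known to us are conditional. Burman \cite{B09} assumes saturation. John and Novo \cite{JN} assume that interpolation errors of the unknown solution are dominated by the discretization error, and the recent work \cite{AAJ} rests on hypotheses of the same kind. For pure advection there are robust $L^2$ bounds in one dimension \cite{EVZ} (see also \cite{GHM}), and two-sided bounds for discontinuous Petrov--Galerkin methods \cite{DS}.

The dual norm approach has been carried over to time-dependent problems \cite{V05b,CGM}. Our starting point is the work of Wang and Rhebergen \cite{WR}, who instead analyze a space-time HDG method in a locally computable norm. They assume degree one in time, $\dt=\mathcal O(h^2)$, and saturation. Their reliability constant is $\mathcal O(\ve^{-1/2})$ and their efficiency constant is between $\mathcal O(\ve^{-1/2})$ and $\mathcal O(\ve^{-1})$. Their experiments suggest that $\dt\approx h$ should be enough.

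We prove that, on a class of locally refined meshes,
\begin{equation}\label{eq:main}
\eta\le\tn{\bu-\bu_h}\le C\,(\eta+\text{data oscillation}),
\end{equation}
where $\eta$ consists of the element residuals, weighted by $\dt^{1/2}$, the HDG jumps, and the initial error. The norm contains the $L^2$ norm and the diffusive energy norm. The constant $C$ is independent of $\ve$, of the mesh size, and of the ratio between the largest and the smallest element. No hypothesis is made on the exact solution, and $\dt\approx h$ wherever advection dominates. The class includes geometric refinement towards boundary layers and algebraic refinement towards moving interior layers. To our knowledge, \eqref{eq:main} is the first robust two-sided bound in the norm of an upwind method in several dimensions that needs no assumption of saturation type.

The idea is as follows. The scheme damps oscillations of wavelength $s$ at the rate $\kappa=h^{2p+1}s^{-2p-2}$. Galerkin orthogonality bounds the part of the residual at scale $s$ by $\kappa^{1/2}\eta$. This suffices only above a length $H$ that can be much larger than $h$. The new ingredient is a second bound. If the mesh is not aligned with the flow, the estimator also controls $p+1$ derivatives of a reconstruction of $u_h$, and so the part of $u_h$ at scale $s$ is bounded by $\kappa^{-1/2}\eta$. Along a streamline the first quantity is, up to sign and small terms, the derivative of the second. Integration by parts then gives the geometric mean of the two bounds, in which $\kappa$ cancels.

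The tools are classical. We use duality, which was combined with the artificial viscosity of a scheme in \cite{EJ}, Calder\'on's reproducing formula \cite{FJW}, and weighted energy estimates as in \cite{AM}. Taking a supremum in time inside a square function is in the spirit of \cite{CL}. For $\ve=0$, the length $H$ is the familiar smearing width of a dissipative scheme of order $2p+1$ \cite{BTW}.

Sections \ref{s:problem} and \ref{s:method} describe the problem and the method. Section \ref{s:apos} states and proves the main results. Section \ref{s:examples} gives examples of meshes and treats pure advection and stationary problems. Section \ref{s:concl} concludes and lists what is not covered.

\section{The advection-diffusion problem}\label{s:problem}

Let $\Omega\subset\mathbb R^d$ be a bounded convex polytope and $\E=(0,T)\times\Omega$. We write $x=(t,\bar x)$, $\nabla=(\partial_0,\dots,\partial_d)=(\partial_t,\bn)$, $n=(n_t,\bar n)$ for outward normals, and $\dn=\bar n\cdot\bn$. Let $\beta=(1,\bar\beta)$, where $\bar\beta\in W^{2,\infty}(\E)^d$ is divergence-free. We assume that $\beta\cdot n$ vanishes nowhere on any closed face of $\E$. Each face is then an inflow or an outflow face. The lateral faces are divided between $\Sigma_D$ and $\Sigma_N$, where $\Sigma_N$ is empty or consists of outflow faces. We set $\Omega_t=\{t\}\times\Omega$ and $\partial\E_N=\Omega_0\cup\Omega_T\cup\Sigma_N$.

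For $0<\ve\le1$, $f\in L^2(\E)$ and $u_0\in L^2(\Omega)$, the problem is
\begin{equation}\label{eq:pde}
Lu:=\beta\cdot\nabla u-\ve\overline\Delta u=f\ \text{ in }\E,\qquad u|_{\Sigma_D}=0,\qquad \dn u|_{\Sigma_N}=0,\qquad u|_{\Omega_0}=u_0 .
\end{equation}
Its weak solution lies in $V=\{v\in L^2(0,T;H^1(\Omega)):v|_{\Sigma_D}=0\}$, and $\partial_tu\in V'$. We write $\|\cdot\|_O$ for the norm of $L^2(O)$ and omit $O=\E$.

Let $\varrho_i$ be the distance to the hyperplane containing the $i$th face of $\E$. By compactness there are $\theta,\varrho_0>0$ such that on $\{\varrho_i\le\varrho_0\}$
\begin{equation}\label{eq:trans}
\beta\cdot\nabla\varrho_i\ge\theta\ \text{ for inflow faces},\qquad \beta\cdot\nabla\varrho_i\le-\theta\ \text{ for outflow faces}.
\end{equation}
Let $\varrho_-$ and $\varrho_+$ be the minima of $\varrho_i$ over the inflow and the outflow faces, and put
\[
\varrho_*=\min\{\varrho_-,\varrho_+\}=\operatorname{dist}(\cdot,\partial\E),\qquad \varrho=\min\{\varrho_*,\varrho_0\},\qquad D=\varrho_-+\varrho_+ .
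\]
A streamline $\gamma$ is a maximal integral curve of $\beta$ in $\E$, parametrized by $t$. It runs from an inflow face to an outflow face, and by \eqref{eq:trans} it meets each set $\{\varrho>s\}$ in an interval. Since $\nabla\cdot\beta=0$, we have $\int_\E v=\iint v(\gamma(t))\,dt\,d\gamma$, where $d\gamma$ is $|\beta\cdot n|$ times surface measure on the inflow boundary.

\section{The space-time hybridizable discontinuous Galerkin method}\label{s:method}

\subsection{The space-time mesh}

The mesh $\mathcal T_h$ is a partition of $\E$ into prisms $K$, each the product of a time interval of length $\dt_K$ and a convex polytope of diameter $h_K$. Hanging nodes and local time steps are allowed. We write $h(x)=h_K$ for $x\in K$. A facet is a $d$-dimensional intersection of two elements, or of an element and a face of $\E$. It is an $\mathcal R$-facet if $\bar n=0$ and a $\mathcal Q$-facet if $n_t=0$. By \emph{scaling} we mean dividing $t$ by $\dt_K$ and $\bar x$ by $h_K$.

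Fix $c_0>0$. Let $K^\sharp$ be the open prism obtained by enlarging $K$ by $c_0\dt_K$ in time and by $c_0h_K$ in space. Put $K^+=K^\sharp\cap\E$, and let $\omega_K$ be the union of the elements that meet $K^+$. Throughout we assume:
\begin{itemize}
\item[(M1)] After scaling, $K$ and each of its facets contain a ball, of the appropriate dimension, of radius $c_0$.
\item[(M2)] $h\approx h_K$ on $\omega_K$.
\item[(M3)] $\dt_K\approx h_K^2/(h_K+\ve)$.
\end{itemize}
Here $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. The constant $C$ may depend on $\Omega$, $T$, $\beta$, the parameters $p,\alpha,N,A$ introduced below, and the constants in the mesh hypotheses in force. It never depends on $\ve$, the element sizes, $f$ or $u_0$.

\subsection{The discretization}

Let $p\ge1$. Let $\mathbb P_p$ and $\mathbb Q_p$ be the polynomials on $\mathbb R^{d+1}$ of total degree at most $p$ and of degree at most $p$ in each variable. Fix a space $\mathbb V$ with $\mathbb P_p\subset\mathbb V\subset\mathbb Q_p$ that is closed under differentiation. The space $V_h$ consists of the elementwise members of $\mathbb V$. The space $M_h$ consists of the facetwise traces of $\mathbb V$ that vanish on $\Sigma_D$.

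For $\bu_h=(u_h,\lambda_h)\in V_h\times M_h$ and a facet $F\subset\partial K$, put
\[
[\bu_h]=u_h-\lambda_h,\qquad \tau=\sup_F|\beta\cdot n|+\alpha\ve|\bar n|h_K^{-1},\qquad \sigma_h=(\beta\cdot n)\lambda_h+\tau[\bu_h]-\ve\dn u_h,
\]
where $\alpha>0$ is the penalty parameter. As in \cite{WR}, $\bu_h$ is a solution of
\begin{multline}\label{eq:hdg}
\sum_K\Big(\ve(\bn u_h,\bn v_h)_K-(\beta u_h,\nabla v_h)_K+\langle\sigma_h,v_h-\mu_h\rangle_{\partial K}-\ve\langle[\bu_h],\dn v_h\rangle_{\partial K}\Big)\\
+\langle(\beta\cdot n)\lambda_h,\mu_h\rangle_{\Omega_T\cup\Sigma_N}=(f,v_h)+\langle u_0,\mu_h\rangle_{\Omega_0}\qquad\forall(v_h,\mu_h)\in V_h\times M_h .
\end{multline}
Let $R_h=f-Lu_h$ elementwise. Taking $\mu_h=0$ gives
\begin{equation}\label{eq:local}
(R_h,P)_K=\langle(\tau-\beta\cdot n)[\bu_h],P\rangle_{\partial K}-\ve\langle[\bu_h],\dn P\rangle_{\partial K}\qquad\forall P\in\mathbb V .
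\end{equation}
Now take $v_h=0$ and note that $\sigma_h-(\beta\cdot n)\lambda_h$ is a trace of $\mathbb V$ on each facet. This gives
\begin{equation}\label{eq:cons}
\sigma_h|_K+\sigma_h|_{K'}=0\ \text{ on interior facets},\qquad \sigma_h=(\beta\cdot n)\lambda_h\ \text{ on }\Omega_T\cup\Sigma_N .
\end{equation}

With $e=u-u_h$, we measure the error by $\tn{\bu-\bu_h}^2=\sum_K\tn{\bu-\bu_h}_K^2$, where
\[
\tn{\bu-\bu_h}_K^2=\|e\|_K^2+\ve\|\bn e\|_K^2+\dt_K\|Le\|_K^2+\|\tau^{1/2}[\bu_h]\|_{\partial K}^2+\||\beta\cdot n|^{1/2}(u-\lambda_h)\|^2_{\partial K\cap\partial\E_N}.
\]
Up to constants this is the norm of \cite{WR}, with the weighted time derivative replaced by the least-squares term $\dt_K\|Le\|_K^2$. For $\ve=0$ it is the usual upwind norm, including the streamline derivative.

\section{A posteriori error analysis}\label{s:apos}

The estimator is $\eta^2=\sum_K\eta_K^2$, where
\[
\eta_K^2=\dt_K\|R_h\|_K^2+\|\tau^{1/2}[\bu_h]\|^2_{\partial K}+\|u_0-\lambda_h\|^2_{\partial K\cap\Omega_0}.
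\]
We also use the auxiliary indicator
\[
\zeta_K=\dt_K^{-1/2}\min_{q\in\mathbb Q_p}\|u_h-q\|_{\omega_K},\qquad \zeta^2=\sum_K\zeta_K^2 .
\]
For a length $s>0$, define
\[
\kappa(x,s)=\frac{h(x)^{2p+1}}{s^{2p+2}},\qquad \nu(s)=1+\frac{\ve}{s^2},\qquad H=\min\Big\{h^{\frac{2p+1}{2p+2}},\ h\,(h/\ve)^{\frac1{2p}}\Big\}.
\]
Then $\nu\le2\kappa$ for $s\le H(x)$, and $\kappa\le\nu$ for $s\ge H(x)$. Also $H\le h$ where $h\le\ve$, and $H\gtrsim h$ where $h>\ve$.

\begin{definition}\label{def:width}
A \emph{width function} is a function $\ell\ge0$ on $\overline\E$ with Lipschitz constant at most $1/20$ such that:
\begin{itemize}
\item[(W1)] $\ell\le\min\{H,\varrho/20\}$;
\item[(W2)] $h\approx h(x)$ on the ball $B(x,5\ell(x))$ whenever $\ell(x)>\ve$;
\item[(W3)] $\ell(x)\gtrsim\min\{h(x),\varrho(x)\}$ whenever $h(x)>\ve$.
\end{itemize}
With $\ell_K=h_K+\max_K\ell$ and $\varrho_K=h_K+\min_K\varrho$, its \emph{weights} are
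\[
\Lambda_K=\frac{h_K^{2p+1}\ell_K^{-2p-2}}{1+\ve\ell_K^{-2}+\ell_K\varrho_K^{-2}} .
\]
Fix $A\ge2$. An \emph{$s$-excursion} is a maximal interval of a streamline on which $\ell>s$, provided that $\ell>As$ somewhere on it. We denote by $M\ge1$ a bound for the number of $s$-excursions on one streamline, uniform in $s>\ve$.
\end{definition}

Every mesh has a width function. By (M2) and (M3), a small multiple of $\inf_y(\min\{h,H,\varrho\}(y)+|x-y|)$ is one.

To define the data oscillation, fix any $N\ge(d+1)p$. For $O\subset\E$ let $q_O$ be the $L^2(O)$-projection of $u_h$ onto $\mathbb Q_p$, and put
\[
\osc(O)=\min_{\pi\in\mathbb P_N}\|f-\beta\cdot\nabla q_O-\pi\|_O .
\]
Choose balls $B_j=B(x_j,\ell(x_j))$ successively, with $x_j$ maximizing $\ell$ outside the previous balls, and stop when this maximum is at most $\ve$. These balls cover $\{\ell>\ve\}$, and the concentric balls $\frac12B_j$ are disjoint. Hence the balls $5B_j\subset\E$ have bounded overlap. For an interior facet $F$ between $K$ and $K'$ let $\osc_F=\dt_K^{1/2}\osc(K\cup K')$. We set
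\[
\Osc^2=\sum_j\osc(3B_j)^2,\qquad \osc_h^2=\sum_F\osc_F^2 .
\]

\begin{theorem}[Reliability]\label{thm:rel}
For every mesh satisfying (M1)--(M3) and every width function,
\[
\tn{\bu-\bu_h}^2\lesssim\sum_K(M+\Lambda_K)(\eta_K^2+\zeta_K^2)+M\,\Osc^2 .
\]
\end{theorem}

Fix $\theta_0>0$ and an integer $m_0$. We call an interior facet \emph{noncharacteristic} if $\tau\ge\theta_0$ on both of its sides. We say that the mesh is \emph{not aligned with the flow at $K$} if the following holds.
\begin{itemize}
\item[(T)] Any two elements of $\omega_K$ are joined by a chain of at most $m_0$ elements in which consecutive elements share a noncharacteristic facet.
\end{itemize}
The union of these chains is denoted by $\widetilde\omega_K$.

\begin{theorem}[Efficiency]\label{thm:eff}
For every $K$ we have $\eta_K\le\tn{\bu-\bu_h}_K$. There is a constant $t_0>0$ such that, if (T) holds at $K$ and $\dt_K\le t_0$, then
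\[
\zeta_K\lesssim\sum_{K'\subset\widetilde\omega_K}\eta_{K'}+\sum_{F\subset\widetilde\omega_K}\osc_F .
\]
\end{theorem}

We call a mesh \emph{flow-graded} if, for some fixed $c>0$:
\begin{itemize}
\item[(G1)] $h\approx h(x)$ on $B(x,c\min\{H(x),\varrho(x)\})$ whenever $h(x)>\ve$;
\item[(G2)] $h(y_2)\gtrsim\min\{h(y_1),h(y_3)\}$ whenever $y_1,y_2,y_3$ lie in this order on a streamline.
\end{itemize}

\begin{theorem}[Robustness]\label{thm:rob}
A flow-graded mesh has a width function with $\Lambda_K\lesssim1$ and, for a suitable fixed $A$, with $M=1$. If in addition (T) and $\dt_K\le t_0$ hold for all $K$, then
\[
\eta\le\tn{\bu-\bu_h}\lesssim\eta+\Osc+\osc_h .
\]
\end{theorem}

\begin{remark}
Both oscillation terms vanish if $f$ and $\bar\beta$ are polynomials and $N$ is large enough, whatever $u_0\in L^2(\Omega)$ is. For smooth $f$ and $\bar\beta$, the Bramble--Hilbert lemma and an inverse inequality give
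\[
\Osc\lesssim\ell_{\max}^{N+1}|f|_{H^{N+1}(\E)}+\ell_{\max}^{N+1-(d+1)p}\|u_h\|,\qquad \ell_{\max}=\max\ell\lesssim(\max h)^{3/4}.
\]
Since $N$ is arbitrary, $\Osc$ is then of arbitrarily high order in $h$. The same holds for $\osc_h$ when $h\gtrsim\ve$. Note that a ball $B_j$ may contain many elements, so $\Osc$ need not vanish for piecewise polynomial $f$.
\end{remark}

\begin{remark}
One always has $\Lambda_K\le h_K/(h_K^2+\ve)$. Thus $\Lambda_K\dt_K\lesssim\min\{1,h_K^2/\ve\}$, which is the squared residual weight of \cite{V98,WR}. Theorem \ref{thm:rob} replaces this weight by $\dt_K$.
\end{remark}

\subsection{Useful inequalities and a smooth reconstruction}\label{ss:useful}

The lemmas of this section are proved in Appendix \ref{app}. We write $\bar\eta_K$ for the sum of $\eta_{K'}+\zeta_{K'}$ over a fixed number of layers of elements around $K$. This number may increase from one statement to the next. Since $\Lambda_K$ is comparable on neighboring elements, $\bar\eta_K$ may replace $\eta_K+\zeta_K$ in Theorem \ref{thm:rel}.

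Put $m_F=1$ on $\mathcal R$-facets and $m_F=h_K/\dt_K\approx1+\ve/h_K$ on $\mathcal Q$-facets. Then $\tau\lesssim m_F$ on all facets, and $\tau\approx m_F$ on boundary facets and on noncharacteristic facets.

\begin{lemma}[Reconstruction]\label{lem:rec}
There is $w\in C^\infty(\overline\E)$, vanishing on $\Sigma_D$, such that $\xi=u_h-w$ is $L^2(K)$-orthogonal to $\mathbb P_p$ for every $K$, and
\[
\dt_K^{\,j}h_K^{|a|}\|\partial_t^j\bar\partial^a\xi\|_{L^\infty(K)}\lesssim(\dt_K/|K|)^{1/2}\bar\eta_K\qquad(j+|a|\le p+1).
\]
\end{lemma}

Let $R=f-Lw=R_h+L\xi$. Lemma \ref{lem:rec} and (M3) give
\begin{equation}\label{eq:rec1}
\dt_K^{1/2}\|R\|_K+\dt_K^{-1/2}\|\xi\|_K+\ve^{1/2}\|\bn\xi\|_K+m_F^{1/2}\|\xi\|_F+\ve m_F^{-1/2}\|\dn\xi\|_F\lesssim\bar\eta_K
\end{equation}
for all facets $F\subset\partial K$. Since $\partial_i^{p+1}u_h=0$ on $K$, they also give
\begin{equation}\label{eq:rec2}
h_K^{p+1/2}\|\partial_i^{p+1}w\|_K\lesssim\bar\eta_K\qquad\text{if }h_K\gtrsim\ve,\quad 0\le i\le d .
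\end{equation}
The weak residual of $w$ is
\[
r(v)=(f-\beta\cdot\nabla w,v)-\ve(\bn w,\bn v)=(R,v)-\ve\langle\dn w,v\rangle_{\Sigma_N},\qquad v\in V .
\]
Let $\iota_K=1$ if $K$ has a facet on $\Omega_0\cup\Omega_T\cup\Sigma_D$, or if $K$ has a facet on $\Sigma_N$ and $h_K>\ve$. Otherwise let $\iota_K=0$.

\begin{lemma}[Galerkin orthogonality]\label{lem:go}
For all $v\in V$ and every choice of polynomials $P_K\in\mathbb P_p$,
\[
|r(v)|\lesssim\sum_K\bar\eta_K\Big(\dt_K^{-1/2}\big(\|v-P_K\|_{K^+}+\iota_K\|v\|_K\big)+\|v\|_K+\ve^{1/2}\|\bn v\|_K+\|v\|_{\partial K\cap\Sigma_N}\Big).
\]
\end{lemma}

Write $\chi_s=s^{-d-1}\chi(\cdot/s)$, and let $\iint$ over a set of pairs $(x,s)$ denote integration against $dx\,ds/s$.

\begin{lemma}[Square functions]\label{lem:sf}
Let $\chi\in C_c^\infty(B(0,1))$ have mean zero. Then
\begin{equation}\label{eq:sf}
\iint|\chi_s*v|^2\lesssim\|v\|^2_{\mathbb R^{d+1}},\qquad \Big\|\int_0^\infty\chi_s*v_s\ds\Big\|^2_{\mathbb R^{d+1}}\lesssim\iint|v_s(x)|^2 .
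\end{equation}
For $O\subset\E$, the commutator $C_sv=\beta\cdot\nabla(\chi_s*v)-\chi_s*(\beta\cdot\nabla v)$ satisfies
\begin{equation}\label{eq:comm}
\iint_{\{B(x,s)\subset O\}}|C_sv|^2\lesssim\|v\|_O^2 .
\end{equation}
\end{lemma}

The next lemma is the integration by parts described in the introduction.

\begin{lemma}[Estimate along a streamline]\label{lem:ode}
Let $U,Y,X,E$ be smooth on a compact interval $J$, with $U'+X=E$. Let $\kappa$ be bounded and measurable on $J$, and let $\nu$ be a constant with $0<\nu\le2\kappa$. Then, with an absolute constant,
\[
\Big|\int_JXY\Big|^2\lesssim\int_J\Big(\kappa U^2+\frac{X^2}\kappa+\frac{E^2}\nu\Big)\cdot\Big(\sup_JY^2+\int_J\Big(\nu Y^2+\frac{Y'^2}{\nu}\Big)\Big).
\]
\end{lemma}

Finally, we use the Bramble--Hilbert lemma \cite{DuS} in two forms. If $O$ is convex, has diameter $a$, and contains a ball of radius comparable to $a$, then $\min_{P\in\mathbb P_p}\|v-P\|_O\lesssim a^{p+1}|v|_{H^{p+1}(O)}$. If $O$ is a ball, then also $\min_{q\in\mathbb Q_p}\|v-q\|_O\lesssim a^{p+1}\sum_i\|\partial_i^{p+1}v\|_O$.

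\subsection{Estimates by length scale}\label{ss:scale}

Let $\psi=\Delta^m\varphi$. Here $\Delta$ is the Laplacian of $\mathbb R^{d+1}$, $2m\ge N+2$, and $\varphi\in C_c^\infty(B(0,\frac12))$ is real, radial, and normalized by $\int_0^\infty\hat\psi(sk)^2\,ds/s=1$ for $k\ne0$. Define $\Psi$ by $\hat\Psi(k)=1-\int_0^1\hat\psi(sk)^2\,ds/s$. Then $\Psi$ is smooth, is supported in the closed unit ball, and has integral one. The operators $Q_sv=\psi_s*v$ and $S_sv=\Psi_s*v$ satisfy
\begin{equation}\label{eq:cald}
Q_s\mathbb P_N=\{0\},\qquad S_a-S_b=\int_a^bQ_s^2\ds .
\end{equation}
Let $\U$ be the open set of pairs $(x,s)$ such that $s>\ve$ and $x$ lies on an $s$-excursion. Then
\begin{equation}\label{eq:U}
\{\ve<s<\ell(x)/A\}\subset\U\subset\{\ve<s<\ell(x)\},\qquad \nu\le2\kappa\ \text{ on }\U .
\end{equation}

\begin{lemma}[The discrete solution]\label{lem:primal}
Let $U=Q_sw$, $X=Q_sR$ and $E=\beta\cdot\nabla U+X$. Then
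\[
\iint_\U\Big(\kappa U^2+\frac{X^2}\kappa+\frac{E^2}\nu\Big)\lesssim\eta^2+\zeta^2+\Osc^2 .
\]
\end{lemma}

\begin{proof}
Let $\U_j$ be the part of $\U$ with $x\in B_j$, and let $h_j=h(x_j)$. By (W1), $h_j>\ve$. On $5B_j$ we therefore have $\dt\approx h\approx h_j$. Moreover $B(x,s)\subset3B_j$ for $(x,s)\in\U_j$. We estimate the integrals over $\U_j$ and sum over $j$ using bounded overlap.

\textbf{Bound for $U$.} Since $2m\ge(d+1)p+2$, every derivative of order at least $2m$ contains some $\partial_i^{p+1}$ and at least one further derivative. So $\psi$ and $\overline\Delta\psi$ both have the form $\sum_i\partial_i^{p+1}\chi_i$ with $\chi_i$ of mean zero. By \eqref{eq:sf},
\begin{equation}\label{eq:Ubound}
\iint_{\U_j}\kappa\big(U^2+|(\overline\Delta\psi)_s*w|^2\big)\lesssim h_j^{2p+1}\sum_i\|\partial_i^{p+1}w\|^2_{3B_j}.
\end{equation}
By \eqref{eq:rec2}, the sum over $j$ is $\lesssim\eta^2+\zeta^2$.

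\textbf{Bound for $X$.} Let $C_1$ be a large constant. For $s\le C_1h_j$ we have $\kappa^{-1}\lesssim h_j$. These scales contribute $\lesssim h_j\|R\|^2_{3B_j}$, which is summable by \eqref{eq:rec1}.

For the remaining scales, let $v_s=X/\kappa$ on $\U_j\cap\{s>C_1h_j\}$ and $v_s=0$ elsewhere. Put $v=\int Q_sv_s\,ds/s$ and $\mathcal I=\iint\kappa v_s^2$. Then $v$ is smooth and supported in $3B_j$, and $r(v)=(R,v)=\mathcal I$. By \eqref{eq:sf} and \eqref{eq:U},
\[
h_j^{2p+1}|v|^2_{H^{p+1}}+\|v\|^2+\ve\|\nabla v\|^2\lesssim\iint(\kappa+\nu)v_s^2\lesssim\mathcal I .
\]
If $v\neq0$, then $\ell(x_j)\gtrsim C_1h_j$. For $C_1$ large, every $K$ for which $K^+$ meets $3B_j$ then has $\iota_K=0$, and all elements entering $\bar\eta_K$ lie in $5B_j$. Lemma \ref{lem:go} and the Bramble--Hilbert lemma give $\mathcal I\lesssim\sum_{K\subset5B_j}(\eta_K^2+\zeta_K^2)$.

\textbf{Bound for $E$.} Let $q=q_{3B_j}$, and let $C_s$ be the commutator for $\psi$. Since $Q_sq=0$,
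\[
E=Q_s(f-\beta\cdot\nabla q)+C_s(w-q)+\ve s^{-2}(\overline\Delta\psi)_s*w .
\]
By \eqref{eq:cald} and \eqref{eq:sf}, the first term contributes $\lesssim\osc(3B_j)^2$. The third is covered by \eqref{eq:Ubound}, because $(\ve s^{-2})^2/\nu\le2\kappa$. By \eqref{eq:comm}, the second contributes $\lesssim\|w-q\|^2_{3B_j}$. Since $\ell(x_j)^{p+1}\le h_j^{p+1/2}$, the Bramble--Hilbert lemma gives
\[
\|w-q\|_{3B_j}\lesssim\|\xi\|_{3B_j}+h_j^{p+1/2}\sum_i\|\partial_i^{p+1}w\|_{3B_j}.
\]
We conclude with \eqref{eq:rec1} and \eqref{eq:rec2}.
\end{proof}

We turn to the dual problem. Let $e_c=u-w\in V$ and
\[
\N^2=\|e_c\|^2+\ve\|\bn e_c\|^2+\|(\beta\cdot n)^{1/2}e_c\|^2_{\Omega_T\cup\Sigma_N}.
\]
Let $z\in V$, with $\partial_tz\in V'$ and $z(T)=e_c(T)$, solve
\begin{equation}\label{eq:dual}
-\langle\partial_tz,v\rangle+(\bar\beta\cdot\bn v,z)+\ve(\bn v,\bn z)=(v,e_c)+\ve(\bn v,\bn e_c)+\langle(\beta\cdot n)v,e_c\rangle_{\Sigma_N}\quad\forall v\in V .
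\end{equation}
Taking $v=e_c$ gives
\begin{equation}\label{eq:duality}
\N^2=r(z)+\langle e_c,z\rangle_{\Omega_0}.
\end{equation}
In the sense of distributions in $\E$,
\begin{equation}\label{eq:zeq}
\beta\cdot\nabla z=g+\ve^{1/2}\bn\cdot G,\qquad g=-e_c,\quad G=\ve^{1/2}\bn(e_c-z).
\end{equation}
Put $\mathfrak z=|z|+|g|+|G|+\ve^{1/2}|\bn z|$. The usual energy estimate for \eqref{eq:dual} gives
\begin{equation}\label{eq:energy}
\|\mathfrak z\|+\|z\|_{\partial\E_N}\lesssim\N .
\end{equation}

\begin{lemma}[Local bounds for the dual solution]\label{lem:zloc}
\leavevmode
\begin{itemize}
\item[(i)] Let $O=I\times S\subset\E$, where $S$ is convex, has diameter $a\lesssim\ve$, and contains a ball of radius comparable to $a$. Let $|I|\approx a^2/\ve$. Then, for every $t\in\overline I$,
\[
|I|^{-1/2}\min_{c\in\mathbb R}\|z-c\|_O\lesssim\|\mathfrak z\|_O,\qquad |I|^{-1/2}\|z\|_O\lesssim\|z(t)\|_S+\|\mathfrak z\|_O .
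\]
\item[(ii)] Let $b$ have Lipschitz constant at most $\theta/(2\|\beta\|_\infty)$, and let $\ve\lesssim b\le\varrho_0$. Then $\int_{\{\varrho_*<b\}}z^2/b\lesssim\N^2$.
\item[(iii)] $\int_\E z^2/(D+\ve)\lesssim\N^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\bar z(t)$ be the average of $z(t)$ against a smooth bump of unit mass on the ball in $S$. The Poincar\'e inequality in space gives $\|z-\bar z\|_O\lesssim a\|\bn z\|_O\lesssim|I|^{1/2}\|\mathfrak z\|_O$. By \eqref{eq:zeq} and $|I|\lesssim\ve$,
\[
|S|^{1/2}\int_I|\bar z'|\lesssim|I|^{1/2}\big(\|g\|_O+\|\bn z\|_O+\ve^{1/2}a^{-1}\|G\|_O\big)\lesssim\|\mathfrak z\|_O .
\]
Both claims follow, since $|S|^{1/2}|\bar z(t)|\lesssim\|z(t)\|_S$.

(ii) Let $\vartheta$ be Lipschitz with $|\vartheta|\le1$, and take $v=\vartheta z$ in \eqref{eq:dual}. The first two terms equal $\frac12\int(\beta\cdot\nabla\vartheta)z^2$ plus integrals over $\partial\E_N$ that are bounded by \eqref{eq:energy}. Hence
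\begin{equation}\label{eq:weight}
\Big|\int_\E(\beta\cdot\nabla\vartheta)z^2\Big|\lesssim\N^2+\N\ve^{1/2}\|z\bn\vartheta\| .
\end{equation}
For each face take $\vartheta=\pm\min\{1,\varrho_i/b\}$, with the plus sign for inflow faces. On $\{\varrho_i<b\}$ we have $\beta\cdot\nabla\vartheta\ge\theta/(2b)$ and $\ve|\nabla\vartheta|^2\lesssim1/b$. Elsewhere $\nabla\vartheta=0$. Young's inequality gives the claim.

(iii) Take $\vartheta=\varrho_-/(D+\ve)$ in \eqref{eq:weight}. Then $\ve|\nabla\vartheta|^2\lesssim1/(D+\ve)$. On $\{D<\varrho_0\}$, \eqref{eq:trans} gives
\[
\beta\cdot\nabla\vartheta=\frac{(\varrho_++\ve)\,\beta\cdot\nabla\varrho_--\varrho_-\,\beta\cdot\nabla\varrho_+}{(D+\ve)^2}\ge\frac{\theta}{D+\ve}.
\]
Elsewhere $\nabla\vartheta$ and $1/(D+\ve)$ are bounded. We conclude as before.
\end{proof}

Let $\mathcal D=\{(x,s):\ve<s<\varrho(x)/4\}$, so that $\U\subset\mathcal D$, and let $\nu^*(x,s)=\nu(s)+s/\varrho(x)^2$. In the next lemma the supremum along a streamline is taken separately at each scale. This is what avoids a logarithmic loss.

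\begin{lemma}[The dual solution by scale]\label{lem:dual}
Let $\chi$ be a sum of second derivatives of smooth functions supported in the closed unit ball. Put $Y=\chi_s*z$, $Y'=\beta\cdot\nabla Y$, and
\[
Y_*(\gamma,s)=\sup\{|Y(\gamma(t),s)|:(\gamma(t),s)\in\mathcal D\},
\]
with $\sup\emptyset=0$. Then
\[
\iint_{\mathcal D}\Big(\nu^*Y^2+\frac{Y'^2}{\nu}\Big)+\int_\ve^\infty\!\!\int Y_*^2\,d\gamma\ds\lesssim\N^2 .
\]
\end{lemma}

\begin{proof}
We first work on the larger set $\mathcal D'=\{\ve<s<\varrho/2\}$. Write $\chi=\sum_i\partial_i\chi_i$ with $\chi_i$ of mean zero. By \eqref{eq:zeq},
\begin{align*}
\frac{\ve^{1/2}}sY&=\sum_{i\ge1}(\chi_i)_s*(\ve^{1/2}\partial_iz)+\ve^{1/2}(\chi_0)_s*(g-\bar\beta\cdot\bn z)+\frac\ve s(\bn\chi_0)_s*G,\\
Y'&=\chi_s*g+\frac{\ve^{1/2}}s(\bn\chi)_s*G+C_sz .
\end{align*}
As $s>\ve$, Lemma \ref{lem:sf} gives $\iint_{\mathcal D'}(\nu Y^2+Y'^2/\nu)\lesssim\N^2$.

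For $(x,s)\in\mathcal D'$ we have $|D-D(x)|\le2s\le D(x)/2$ on $B(x,s)$. Apply \eqref{eq:sf} on each dyadic level of $D+\ve$, and then Lemma \ref{lem:zloc}(iii). This gives $\iint_{\mathcal D'}Y^2/(D+\ve)\lesssim\N^2$.

Now fix $s>\ve$ and a streamline $\gamma$ on which $\varrho>4s$ somewhere. Let $J$ be the interval on which $\varrho>2s$. Then $|J|\gtrsim s$, and by \eqref{eq:trans} the streamline spends time at most $4s/\theta$ outside $J$. So its total duration is $\lesssim|J|$. Since $\varrho_-$ vanishes at its start and $\varrho_+$ at its end, $D+\ve\lesssim|J|$ on $\gamma$. Therefore
\[
Y_*^2\le\frac1{|J|}\int_JY^2+2\int_J|YY'|\lesssim\int_J\Big(\frac{Y^2}{D+\ve}+\nu Y^2+\frac{Y'^2}\nu\Big).
\]
Integration over $\gamma$ and $s$ gives the bound for $Y_*$. Finally, \eqref{eq:trans} yields $\int_Js\varrho^{-2}\,dt\lesssim1+\int_{2s}^\infty s\,a^{-2}\,da\lesssim1$. So the term $s\varrho^{-2}Y^2$ is controlled by $Y_*^2$.
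\end{proof}

\subsection{Reliability of the error estimator}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
By \eqref{eq:rec1},
\[
\tn{\bu-\bu_h}\lesssim\N+\eta+\zeta,\qquad \|e_c\|_{\Omega_0}\lesssim\eta+\zeta .
\]
In view of \eqref{eq:duality} and \eqref{eq:energy}, it suffices to prove
\begin{equation}\label{eq:goal}
|r(z)|^2\lesssim\Big(\sum_K(M+\Lambda_K)\bar\eta_K^2+M\,\Osc^2\Big)\N^2 .
\end{equation}
Let $Y=Q_sz$, and split $z=Z+W$ with
\[
Z=\int_\ve^\infty Q_s\big(1_\U Y\big)\ds .
\]
The function $Z$ is smooth and compactly supported in $\E$. By \eqref{eq:U} and the Lipschitz bound on $\ell$, only scales $s<2\ell(x)$ contribute to $Z$ near $x$. By \eqref{eq:sf} and Lemma \ref{lem:dual},
\begin{equation}\label{eq:Wbound}
\|W\|+\ve^{1/2}\|\bn W\|+\|W\|_{\Sigma_N}\lesssim\N .
\end{equation}

\textbf{Bound for $r(Z)$.} Since $\psi$ is even, $r(Z)=(R,Z)=\iint_\U XY$. For fixed $s$ and $\gamma$, the set $\U$ consists of at most $M$ intervals. On each of them, $U'+X=E$ and $\nu\le2\kappa$. We apply Lemma \ref{lem:ode} on each interval, and then the Cauchy--Schwarz inequality in the intervals, in $\gamma$ and in $s$. Lemmas \ref{lem:primal} and \ref{lem:dual} give
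\[
|r(Z)|^2\lesssim M(\eta^2+\zeta^2+\Osc^2)\N^2 .
\]

\textbf{Reduction of the bound for $r(W)$.} By Lemma \ref{lem:go} and \eqref{eq:Wbound}, it remains to choose $P_K\in\mathbb P_p$ such that
\begin{equation}\label{eq:goal2}
\sum_K\frac{T_K^2}{1+\Lambda_K}\lesssim\N^2,\qquad T_K=\dt_K^{-1/2}\big(\|W-P_K\|_{K^+}+\iota_K\|W\|_K\big).
\end{equation}
We distinguish two cases, using a large constant $C_0$ that is fixed in the second.

\textbf{Case 1: $h_K\le C_0\ve$.} We treat $z$ and $Z$ separately. Lemma \ref{lem:zloc}(i) on $K^+$ gives a constant $P_K$ with $\dt_K^{-1/2}\|z-P_K\|_{K^+}\lesssim\|\mathfrak z\|_{K^+}$. We claim that also
\[
\iota_K\dt_K^{-1/2}\|z\|_K\lesssim\|\mathfrak z\|_K+\|z\|_{\partial K\cap\partial\E_N}.
\]
For a facet on $\Omega_0\cup\Omega_T$ this is Lemma \ref{lem:zloc}(i). For a lateral facet $F$, use $\|z\|_K\lesssim h_K^{1/2}\|z\|_F+h_K\|\bn z\|_K$. On $\Sigma_D$ the first term vanishes. On $\Sigma_N$ only $h_K>\ve$ has to be considered, and then $\dt_K\approx h_K$. By \eqref{eq:energy}, the contributions of $z$ sum to $\lesssim\N^2$.

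Suppose that $(y,s)\in\U$ contributes to $Z$ on $K^+$. By (W1) and (W2), $\ve<h(y)\approx h_K$. Hence $\dt_K\approx\ve$ and $s<H(y)\le C\ve$. By \eqref{eq:sf}, the sum of $\dt_K^{-1}\|Z\|^2_{K^+}$ over the elements of this case is
\[
\lesssim\ve^{-1}\iint_{\U\cap\{s\le C\ve\}}Y^2\lesssim\iint_\U\nu Y^2\lesssim\N^2 .
\]

\textbf{Case 2: $h_K>C_0\ve$.} Here $\dt_K\approx h_K$. We first remove a thin layer at the boundary. Put
\[
b(x)=c_1\inf_y\big(\max\{h(y),\ve\}+|x-y|\big),\qquad \mathcal L=\{\varrho_*<b/2\},
\]
with $c_1<1$ so small that Lemma \ref{lem:zloc}(ii) applies. By (M2), $b\approx c_1h_K$ on $K^+$.

For $x\in\mathcal L$, the value $Z(x)$ depends only on $z$ in $B(x,\varrho(x)/10)$. On this ball $\varrho_*<b$ and $b\approx b(x)$. The map $z\mapsto Z$ is bounded on $L^2$ by \eqref{eq:sf}. Applying this on each dyadic level of $b$, we obtain
\begin{equation}\label{eq:layer}
\int_{\mathcal L}W^2/b\lesssim\int_{\{\varrho_*<b\}}z^2/b\lesssim\N^2 .
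\end{equation}

Let $b_K=\frac14\inf_{K^+}b$ and $O_K=K^+\cap\{\varrho_*>b_K\}$. The set $O_K$ is convex. For $c_1$ small, it contains a ball of radius comparable to $h_K$ on which $\varrho_*>2b_K$.

Suppose that $O_K\ne K^+$, as is the case when $\iota_K=1$. Then $K^+\setminus O_K\subset\mathcal L$. The convex hull of the above ball and a point of $K^+\setminus O_K$ contains a ball of radius comparable to $h_K$ on which $b_K<\varrho_*<2b_K$. This second ball lies in $O_K\cap\mathcal L$, and by norm equivalence it controls $\|P_K\|_{K^+}$. Whether or not $O_K=K^+$, it follows that
\begin{equation}\label{eq:TK}
T_K^2\lesssim h_K^{-1}\|W-P_K\|^2_{O_K}+\int_{K^+\cap\mathcal L}W^2/b .
\end{equation}

On $O_K$ we have $\varrho\gtrsim h_K$, and so $\ell\gtrsim h_K$ by (W3). Hence $\varrho\approx\varrho_K$ and $\ell\approx\ell_K$ there. We fix $C_0$ so large that $\ell>4A\ve$ on $O_K$, and that every point of $O_K$ is the center of a cube of side $4\ve$ contained in $\E$. Write
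\[
W=(z-S_\ve z)+W_1,\qquad W_1=S_\ve z-Z .
\]
The operator $S_\ve$ reproduces constants. So Lemma \ref{lem:zloc}(i), on cubes of side $4\ve$, gives
\begin{equation}\label{eq:small}
\sum_Kh_K^{-1}\|z-S_\ve z\|^2_{O_K}\lesssim\ve^{-1}\sum_K\|z-S_\ve z\|^2_{O_K}\lesssim\N^2 .
\end{equation}

Fix $x\in O_K$, write $\ell=\ell(x)$, and let $\ell/(4A)\le\sigma\le\ell/(2A)$. By \eqref{eq:U}, all pairs with $\ve<s<\sigma$ that are relevant near $x$ belong to $\U$. By \eqref{eq:cald}, we thus have near $x$
\[
W_1=S_\sigma z-\int_\sigma^{2\ell}Q_s(1_\U Y)\ds .
\]
Differentiate with a multi-index $a$ of length $p+1$ and average over $\sigma$. This gives
\[
|\partial^aW_1(x)|^2\lesssim\ell^{-2p-2}\int_{\ell/(4A)}^{2\ell}\Big(|(\partial^a\Psi)_s*z(x)|^2+s^{-d-1}\int_{B(x,s)}1_\U Y^2\Big)\ds .
\]
In this integral $(x,s)\in\mathcal D$, and $h_K^{2p+1}\ell^{-2p-2}\approx\Lambda_K\nu^*(y,s)$ for all $y\in B(x,s)$. Since $p+1\ge2$, Lemma \ref{lem:dual} applies to $\partial^a\Psi$ as well as to $\psi$. The sets $O_K$ have bounded overlap, so Fubini's theorem yields
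\begin{equation}\label{eq:smooth}
\sum_K\Lambda_K^{-1}h_K^{2p+1}|W_1|^2_{H^{p+1}(O_K)}\lesssim\N^2 .
\end{equation}
Choose $P_K$ as the best approximation to $W_1$ in $L^2(O_K)$. The Bramble--Hilbert lemma and \eqref{eq:layer}--\eqref{eq:smooth} give \eqref{eq:goal2} for the elements of this case. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Local efficiency of the error estimator}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Since $Le=R_h$, each term of $\eta_K$ is a term of $\tn{\bu-\bu_h}_K$. This proves the first claim.

Let $F$ be a noncharacteristic facet between elements $K$ and $K'$ with small time steps. Let $u_K,u_{K'}\in\mathbb V$ be the polynomials that equal $u_h$ on these elements, and put $q=u_K-u_{K'}$. We show that
\begin{equation}\label{eq:ck}
\dt_K^{-1/2}\|q\|_K\lesssim\eta_K+\eta_{K'}+\osc_F .
\end{equation}
The bound for $\zeta_K$ follows by summing \eqref{eq:ck} along the chains in (T), because the norms of a polynomial on the elements of $\widetilde\omega_K$ are all equivalent.

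Let $\beta_0=(1,\bar\beta_0)$ be the value of $\beta$ at a point of $\overline F$ where $|\beta\cdot n|$ is largest, and let $L_0=\beta_0\cdot\nabla-\ve\overline\Delta$. We first prove the following quantitative uniqueness statement for the Cauchy problem:
\begin{equation}\label{eq:cauchy}
\dt_K^{-1/2}\|q\|_K\lesssim m_F^{1/2}\|q\|_F+\ve m_F^{-1/2}\|\dn q\|_F+\dt_K^{1/2}\|L_0q\|_K .
\end{equation}
After scaling, $\dt_KL_0$ becomes $\hat L=\partial_t+\bar b\cdot\bn-a\overline\Delta$, where $a=\ve\dt_K/h_K^2$ and $\bar b=\bar\beta_0\dt_K/h_K$ are bounded. On a $\mathcal Q$-facet, $a+|\bar b\cdot\bar n|\approx\tau/m_F\approx1$. The scaled form of \eqref{eq:cauchy} is
\[
\|q\|_K\lesssim\|q\|_F+a\|\dn q\|_F+\|\hat Lq\|_K .
\]
By (M1) we may replace $K$ and $F$ by unit balls centered at a point of $F$. The parameters $(a,\bar b,n)$ range over a compact set. It therefore suffices to show that the right-hand side vanishes only for $q=0$.

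Suppose that it vanishes for some $q\neq0$. Let $y^kq_k$ be the lowest nonzero term of $q$ in the normal coordinate $y$, so that $k\ge1$.
\begin{itemize}
\item On an $\mathcal R$-facet, the coefficient of $y^{k-1}$ in $\hat Lq$ is $\pm kq_k$.
\item On a $\mathcal Q$-facet with $a=0$, that coefficient is $k(\bar b\cdot\bar n)q_k$.
\item On a $\mathcal Q$-facet with $a>0$, we have $k\ge2$, and the coefficient of $y^{k-2}$ is $-ak(k-1)q_k$.
\end{itemize}
Each case contradicts $\hat Lq=0$. This proves \eqref{eq:cauchy}.

On $F$ we have $q=[\bu_h]|_K-[\bu_h]|_{K'}$. By \eqref{eq:cons}, also $\ve\dn q=(\tau[\bu_h])|_K+(\tau[\bu_h])|_{K'}$. Since $\tau\approx m_F$, the first two terms in \eqref{eq:cauchy} are $\lesssim\eta_K+\eta_{K'}$.

For the third, let $O=K\cup K'$, and let $\pi$ be the minimizer in $\osc(O)$. Put $\pi_K=\pi+\beta_0\cdot\nabla q_O-L_0u_K$, and define $\pi_{K'}$ in the same way. Then $L_0q=\pi_{K'}-\pi_K$. On $K$,
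\[
\pi_K=R_h-(f-\beta\cdot\nabla q_O-\pi)-(\bar\beta-\bar\beta_0)\cdot\bn(q_O-u_K),
\]
and similarly on $K'$. Here $|\bar\beta-\bar\beta_0|\lesssim h_K$, and $\|q_O-u_h\|_O\le\|u_K-u_h\|_O\lesssim\|q\|_K$. An inverse inequality gives
\[
\|L_0q\|_K\lesssim\|R_h\|_O+\osc(O)+\|q\|_K .
\]
For $t_0$ small, the last term is absorbed by the left-hand side of \eqref{eq:cauchy}, and \eqref{eq:ck} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rob}]
Put $\ell(x)=c'\inf_y(\min\{H,\varrho\}(y)+|x-y|)$ with $c'$ small. As a function of $h$, $H$ is increasing and changes by a bounded factor when $h$ does. So (G1) gives $\ell\approx\min\{H,\varrho\}$ wherever $h>\ve$, and $\ell$ is a width function.

If $h_K\le\ve$, then $\Lambda_K\le h_K/\ve\le1$. Otherwise $\ell_K\gtrsim H|_K$ or $\ell_K\gtrsim\varrho_K$. The numerator of $\Lambda_K$ is $\lesssim\nu(\ell_K)$ in the first case, and at most $\ell_K^{-1}\lesssim\ell_K\varrho_K^{-2}$ in the second. Hence $\Lambda_K\lesssim1$.

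Let $s>\ve$, and let $\ell>As$ at two points of a streamline. Between them $\varrho>As$, and $H\gtrsim As$ by (G2). For $A$ large this implies $h>\ve$, and then $\ell>s$, between the two points. So $M=1$. The two-sided bound now follows from Theorems \ref{thm:rel} and \ref{thm:eff}.
\end{proof}

\section{Examples and consequences}\label{s:examples}

\subsection{Admissible meshes}

Meshes with the following size functions are flow-graded, uniformly in the parameters $h_0,h_1,H_0,H_1$.
\begin{itemize}
\item[(a)] \emph{Quasi-uniform meshes:} $h\approx h_0$.
\item[(b)] \emph{Geometric refinement towards a face:} $h\approx\min\{h_0,\max\{h_1,\varrho_i\}\}$. Condition (G1) holds because $\varrho_i\approx\varrho_i(x)$ on $B(x,\varrho(x)/2)$. Condition (G2) follows from \eqref{eq:trans}. Taking $h_1\lesssim\ve$ resolves an outflow layer, while the rest of the domain may remain advection-dominated.
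\item[(c)] \emph{Refinement towards a moving interior layer:} $H\approx\min\{H_0,\max\{H_1,\operatorname{dist}(\cdot,S)\}\}$ with $H_1\ge\ve$, where $S$ is invariant under the flow of a Lipschitz extension of $\beta$. Condition (G1) holds because $H$ is comparable to a Lipschitz function. By Gronwall's lemma, $\operatorname{dist}(\cdot,S)$ varies by a bounded factor along a streamline, which gives (G2).
\end{itemize}
Both conditions are preserved when one takes the minimum of two size functions, so these refinements can be combined. If only (G1) holds, the proof of Theorem \ref{thm:rob} still gives $\Lambda_K\lesssim1$, and the upper bound holds with the extra factor $M^{1/2}$.

Condition (T) holds at $K$ if all interior facets in $\omega_K$ are noncharacteristic. This is the case wherever $h\lesssim\ve$. It is also the case on meshes of axis-parallel boxes if all components of $\bar\beta$ are bounded away from zero, as for the wind in the two layer tests of \cite{WR}. On unstructured meshes, (T) allows facets tangent to the flow, as long as they can be bypassed locally.

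\subsection{Pure advection}

\begin{corollary}
Let $\ve=0$, so that $H=h^{(2p+1)/(2p+2)}$, and let $\Sigma_N$ consist of all lateral outflow faces. Let $u$ be the solution given by characteristics. Assume that the mesh satisfies all hypotheses of Theorem \ref{thm:rob} and that \eqref{eq:hdg} is uniquely solvable. Then
\[
\|u-u_h\|\lesssim\eta+\Osc+\osc_h .
\]
In particular, if $f=0$ and $\beta$ is constant, then for every $u_0\in L^2(\Omega)$
\[
\|u-u_h\|^2\lesssim\sum_K\||\beta\cdot n|^{1/2}[\bu_h]\|^2_{\partial K}+\|u_0-\lambda_h\|^2_{\Omega_0}.
\]
\end{corollary}

\begin{proof}
Keep the mesh fixed and let $\ve\downarrow0$. For small $\ve$ the hypotheses hold with uniform constants and with the same $\ell$, and the balls $B_j$ form an initial segment of those for $\ve=0$. The discrete solutions $\bu_h^\ve$ converge to $\bu_h$. The estimator and the oscillation terms depend continuously on the discrete solution.

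The exact solutions $u^\ve$ converge to $u$ in $L^2(\E)$. Indeed, by uniform $L^2$ stability it suffices to consider smooth compactly supported data. Then $u$ is Lipschitz, and the energy estimate gives $\|u^\ve-u\|\lesssim\ve^{1/2}\|\bn u\|$. We may thus pass to the limit in Theorem \ref{thm:rob}.

If $f=0$ and $\beta$ is constant, the oscillation vanishes and $R_h|_K\in\mathbb V$. Taking $P=R_h$ in \eqref{eq:local} bounds the residual term of $\eta_K$ by the jump term.
\end{proof}

\subsection{Stationary problems}

Let $\bar\beta$ and $f$ be independent of $t$. Assume, as in \cite{AM}, that $\bar\beta\cdot\bn\phi\ge1$ for some Lipschitz function $\phi$ on $\Omega$. Let $u$ solve the stationary problem. Let $(u_h,\lambda_h)$ solve the stationary form of \eqref{eq:hdg}, with local space $\{v(0,\cdot):v\in\mathbb V\}$, on a mesh of $\Omega$ with cells $S$. Turn this mesh into a space-time mesh by choosing time steps $\dt_S\in\{2^{-k}T\}$ that satisfy (M3).

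\begin{corollary}
There is a time $T$, independent of $\ve$ and of the mesh, with the following property. If the space-time mesh satisfies all hypotheses of Theorem \ref{thm:rob}, then
\[
\|u-u_h\|^2_\Omega+\ve\|\bn(u-u_h)\|^2_\Omega\lesssim\sum_S\big(\dt_S\|R_h\|_S^2+\|\tau^{1/2}[\bu_h]\|^2_{\partial S}\big)+\Osc^2+\osc_h^2 .
\]
\end{corollary}

\begin{proof}
Extend the discrete solution constantly in time, with $\lambda_h=u_h$ on $\mathcal R$-facets. It solves \eqref{eq:hdg} with $u_0=u_h$, and $\eta^2$ is $T$ times the sum above. Let $\tilde u$ solve \eqref{eq:pde} with this initial value. Then $v=\tilde u-u$ solves the homogeneous problem with $v(0)=u_h-u$.

For $\ve$ below some fixed $\ve_0$, testing with $\exp(-\phi)v$ shows that $\|v(t)\|_\Omega$ decays exponentially at a rate independent of $\ve$. For $\ve\ge\ve_0$ the same follows from Friedrichs' inequality. Choose $T$ such that $\|v(T)\|_\Omega\le\frac12\|v(0)\|_\Omega$. Then $\|u-u_h\|_\Omega\le2\|\tilde u(T)-u_h\|_\Omega$. Also $\ve\|\bn v\|^2\le\frac12\|u-u_h\|^2_\Omega$. Applying Theorem \ref{thm:rob} to $\tilde u-u_h$ completes the proof.
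\end{proof}

\section{Conclusions}\label{s:concl}

We have shown that, on flow-graded meshes that are not aligned with the flow, the residual and jump terms of the space-time HDG method are a robust estimator for its natural norm. No saturation assumption is needed, the polynomial degree is arbitrary, and the time step is comparable to the mesh size wherever advection dominates.

The result has limits. Our setting is narrower than that of \cite{WR}: the domain is convex, the boundary has no characteristic part, $\bar\beta\in W^{2,\infty}$, and the degrees in space and time are equal. We do not estimate the weighted time derivative in the norm of \cite{WR}. Condition (T) can fail near stagnation points and along mesh planes tangent to the flow. The upper bound remains valid there, but we have not proved that $\zeta_K$ is efficient. Where (G1) or (G2) fails, the upper bound carries the factors $\Lambda_K$ or $M$. Finally, the constants are not explicit and depend on $p$ and $T$.

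\appendix
\section{Proofs of the lemmas in Section \ref{ss:useful}}\label{app}

\subsection{Proof of Lemma \ref{lem:rec}}

We first find $q_K\in\mathbb Q_p$ that vanishes on all Dirichlet faces meeting $K^\sharp$ and satisfies
\begin{equation}\label{eq:qK}
\|u_h-q_K\|_{\omega_K}\lesssim\dt_K^{1/2}\bar\eta_K .
\end{equation}
Let $q$ be the minimizer in $\zeta_K$. Each such face contains a facet $F$ of an element of $\omega_K$. On $F$ we have $\lambda_h=0$ and $\tau\approx m_F$, so $m_F^{1/2}\|q\|_F\lesssim\bar\eta_K$. After scaling, $q\mapsto\sum_F\|q\|_F$ is a seminorm on $\mathbb Q_p$. Its kernel consists of the polynomials that vanish on these faces, and it controls the distance to this kernel.

The constant in this last step is uniform. If $h_K$ is small, the hyperplanes of these faces have a common point whose spatial distance from $K$ is $\lesssim h_K$. Since $\mathbb Q_p$ is invariant under translation and scaling, moving the origin to that point leaves finitely many configurations of hyperplanes. By (M1), the norm on each $F$ is equivalent to the norm on a fixed ball in its hyperplane. If $h_K$ is not small, the same argument applies without scaling. Taking for $q_K$ the point of the kernel nearest to $q$ gives \eqref{eq:qK}.

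Let $\{\varphi_K\}$ be a smooth partition of unity on $\overline\E$ with $\varphi_K$ supported in $K^\sharp$ and with bounded scaled derivatives. Put $w_0=\sum_K\varphi_Kq_K$, which vanishes on $\Sigma_D$. On $K$ we have $u_h-w_0=\sum_{K'}\varphi_{K'}(u_h-q_{K'})$. So \eqref{eq:qK} and inverse inequalities give the stated bounds for $u_h-w_0$.

Finally, let $\phi_K\ge0$ be a smooth bump supported in the ball of (M1). Define $\pi_K\in\mathbb P_p$ by $(\phi_K\pi_K,P)_K=(u_h-w_0,P)_K$ for all $P\in\mathbb P_p$. By norm equivalence $\phi_K\pi_K$ obeys the same bounds, and $w=w_0+\sum_K\phi_K\pi_K$ has all the required properties. \qed

\subsection{Proof of Lemma \ref{lem:go}}

Write $P=P_K$ on $K$. By \eqref{eq:rec1}, $|(R,v-P)_K|\lesssim\bar\eta_K\dt_K^{-1/2}\|v-P\|_K$. We also have $\|P\|_K\le\|v\|_K+\|v-P\|_K$. Subtracting the spatial mean of $v$ at each time and using an inverse inequality gives
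\begin{equation}\label{eq:gradP}
\ve^{1/2}\|\bn P\|_K\lesssim\ve^{1/2}\|\bn v\|_K+\dt_K^{-1/2}\|v-P\|_K .
\end{equation}
By \eqref{eq:local} and integration by parts in $(L\xi,P)_K$,
\begin{equation}\label{eq:RP}
(R,P)_K=\langle\Phi,P\rangle_{\partial K}-\ve\langle[\bu_h],\dn P\rangle_{\partial K}+\ve(\bn\xi,\bn P)_K-(\xi,\beta\cdot\nabla P)_K,
\end{equation}
where
\[
\Phi=(\tau-\beta\cdot n)[\bu_h]+(\beta\cdot n)\xi-\ve\dn\xi=\sigma_h-(\beta\cdot n)w+\ve\dn w .
\]
The second and third terms in \eqref{eq:RP} are $\lesssim\bar\eta_K\ve^{1/2}\|\bn P\|_K$. In the fourth, the orthogonality of $\xi$ lets us subtract from $\beta$ its value at a point of $K$. That term is therefore $\lesssim\|\xi\|_Kh_K\|\bn P\|_K\lesssim\bar\eta_K\|P\|_K$.

It remains to bound the facet terms. The first expression for $\Phi$ and \eqref{eq:rec1} give $\|\Phi\|_F\lesssim m_F^{1/2}\bar\eta_K$. Hence
\begin{equation}\label{eq:Phi}
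|\langle\Phi,P'\rangle_F|\lesssim\bar\eta_K\dt_K^{-1/2}\|P'\|_K\qquad\forall P'\in\mathbb P_p .
\end{equation}
On an interior facet, the second expression for $\Phi$ and \eqref{eq:cons} show that the two contributions add up to $\langle\Phi,P_K-P_{K'}\rangle_F$. After scaling, $K^+\cap K'^+$ contains a ball of fixed radius. So
\[
\|P_K-P_{K'}\|_K\lesssim\|v-P_K\|_{K^+}+\|v-P_{K'}\|_{K'^+},
\]
and \eqref{eq:Phi} gives the required bound. On $\Omega_0\cup\Omega_T\cup\Sigma_D$ we use \eqref{eq:Phi} directly, which produces the term with $\iota_K$.

On a facet $F\subset\Sigma_N$, \eqref{eq:cons} gives $\Phi=(\beta\cdot n)(\lambda_h-w)+\ve\dn w$. Including the boundary term of $r(v)$, the contribution of $F$ is
\[
\langle\Phi,P\rangle_F-\ve\langle\dn w,v\rangle_F=\langle\Phi,P-v\rangle_F+\langle(\beta\cdot n)(\lambda_h-w),v\rangle_F .
\]
The last term is $\lesssim\bar\eta_K\|v\|_F$. If $h_K>\ve$, then $m_F\approx1$, and the first term is $\lesssim\bar\eta_K(\|v\|_F+\dt_K^{-1/2}\|P\|_K)$. If $h_K\le\ve$, the trace inequality in space gives
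\[
m_F^{1/2}\|P-v\|_F\lesssim\dt_K^{-1/2}\|v-P\|_K+\ve^{1/2}\|\bn(v-P)\|_K,
\]
and we conclude with \eqref{eq:gradP}. \qed

\subsection{Proof of Lemma \ref{lem:sf}}

Since $\hat\chi$ is a Schwartz function with $\hat\chi(0)=0$, the integral $\int_0^\infty|\hat\chi(sk)|^2\,ds/s$ is bounded uniformly in $k$. Plancherel's theorem gives the first inequality in \eqref{eq:sf}, and the second is its dual.

Because $\nabla\cdot\beta=0$,
\[
C_sv(x)=\int(\beta(x)-\beta(y))\cdot\nabla\chi_s(x-y)\,v(y)\,dy .
\]
Insert $\beta(x)-\beta(y)=\nabla\beta(x)(x-y)+\mathcal O(|x-y|^2)$. The linear term gives $\sum_{i,j}\partial_j\beta_i(x)\,(x_j\partial_i\chi)_s*v$. Each kernel $x_j\partial_i\chi$ has mean zero, so \eqref{eq:sf} applies to $1_Ov$. For fixed $s$, the remainder has $L^2$ norm $\lesssim s\|v\|_O$. Since $s\le\operatorname{diam}\E$, this proves \eqref{eq:comm}. \qed

\subsection{Proof of Lemma \ref{lem:ode}}

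If $\int_J\kappa\le1$, then $|\int_JXY|^2\le\sup_JY^2\int_JX^2/\kappa$, which suffices. Otherwise
\[
\sup_JU^2\le\frac{\int_J\kappa U^2}{\int_J\kappa}+2\int_J|UU'|\lesssim\int_J\Big(\kappa U^2+\frac{U'^2}\kappa\Big)\lesssim\int_J\Big(\kappa U^2+\frac{X^2}\kappa+\frac{E^2}\nu\Big).
\]
Integration by parts gives
\[
\Big|\int_JXY\Big|\le\int_J|EY|+\int_J|UY'|+2\sup_J|U|\,\sup_J|Y| .
\]
The claim follows from the Cauchy--Schwarz inequality and $\nu\le2\kappa$. \qed

\end{document}
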